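\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage{amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}

\title[Fractional strong colourings in polynomial time]{Fractional strong colourings in polynomial time and lossless rounding under conflicts}
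\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Strong colouring, independent transversals, matroids, iterated rounding}
\subjclass[2020]{Primary 05C85; Secondary 05B35, 05C15, 90C27}

\begin{document}

\begin{abstract}
Aharoni, Berger, and Ziv proved that a graph of maximum degree $\Delta$, partitioned into parts of size $2\Delta$, has a fractional strong colouring.
We construct such a colouring in deterministic polynomial time for all $\Delta$.
Earlier algorithms require parts of size $(2+\varepsilon)\Delta$ for a fixed $\varepsilon>0$.
The result follows from a general theorem that decomposes points of a matroid polytope into independent sets avoiding a given system of conflicts.
It also yields optimal-threshold algorithms for weighted stable bases of matroids, and it applies to degenerate transversals.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite graph of maximum degree $\Delta\geq1$ whose vertex set is partitioned into \emph{parts} $V_1,\ldots,V_m$.
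A set of pairwise non-adjacent vertices is called \emph{stable}, and an \emph{independent transversal} is a stable set that meets every part exactly once.
Bollob\'as, Erd\H{o}s, and Szemer\'edi~\cite{BES} asked how large the parts must be for one to exist.
Haxell~\cite{Hax95,Hax01} proved that size $2\Delta$ suffices, and Szab\'o and Tardos~\cite{ST} showed that size $2\Delta-1$ does not.

If all parts have size $b$, a \emph{strong colouring} is a partition of the vertex set into $b$ independent transversals.
This notion is due to Alon~\cite{Alon} and Fellows~\cite{Fellows}.
Strong colourings are conjectured to exist for $b\geq2\Delta$ and are known to exist for $b\geq3\Delta-1$~\cite{Hax04}.
A \emph{fractional strong colouring} is a probability distribution on independent transversals that covers each vertex with probability exactly $1/b$.
Aharoni, Berger, and Ziv~\cite{ABZ} proved that one exists whenever $b\geq2\Delta$.
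Equivalently, for every weighting of the vertices, some independent transversal carries at least $1/b$ times the total weight.

Their proof does not give an efficient algorithm, as pointed out by Harris and Srinivasan~\cite[Appendix~B]{HS}, and a sequence of papers has narrowed the gap.
Algorithms based on the Lov\'asz Local Lemma handle the weighted problem for $b\geq5\Delta$~\cite{HS} and the unweighted problem for $b\geq4\Delta-1$~\cite{Har16}.
Building on the lazy local search of Annamalai~\cite{Ann}, Graf and Haxell~\cite{GH} found unweighted transversals for $b\geq2\Delta+1$ in time $n^{f(\Delta)}$, where $n$ is the number of vertices.
See~\cite{HH} for a recent extension of their method.
The result closest to ours is due to Graf, Harris, and Haxell~\cite{GHH}.
They treat the weighted problem and fractional strong colourings for $b\geq(2+\varepsilon)\Delta$, in expected time that is polynomial for each fixed $\varepsilon>0$.
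Their algorithm was derandomized by Harris~\cite{Har23}.
The slack $\varepsilon$ enters twice: it absorbs the error made in reducing to bounded degree, and it forces the alternating trees of the local search to grow geometrically.
These results therefore do not reach $b=2\Delta+o(\Delta)$, and even for fixed $\Delta$ they do not reach $b=2\Delta$.

In this paper, we remove the slack by replacing the local search with linear programming.
We encode the conflicts by a simplicial complex and ask for a \emph{guard system} (see Definition~\ref{def:guard}).
This consists of one linear inequality per element of the ground set, such that the inequalities of the elements outside a maximal face bound the total mass by the size of that face.
A vector is \emph{admissible} if it satisfies the inequalities of all elements in its support.
All our algorithms come from the following rounding theorem.

\begin{mainthm}
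Let $M$ be a matroid on an $n$-element set $V$, and let $\calK$ be a complex on $V$ with a guard system.
Every admissible rational point of the matroid polytope $P(M)$ is a convex combination of at most $n+1$ indicator vectors of faces of $\calK$ that are independent in $M$.
Such a combination can be computed in deterministic polynomial time.
\end{mainthm}

We first apply this to the stable sets of a graph.
We write $N[v]$ for the closed neighbourhood of a vertex $v$, and $x(U)$ for $\sum_{v\in U}x_v$.

\begin{thmalpha}\label{thm:stable}
Let $G$ be a graph and $M$ a matroid on the same $n$-element set $V$.
Let $x\in P(M)$ be rational, and suppose that
\begin{equation}\label{eq:edge}
x\bigl(N[u]\cup N[v]\bigr)\leq1\qquad\text{for every edge $uv$ of $G$.}
\end{equation}
Then $x$ can be written, in deterministic polynomial time, as a convex combination of at most $n+1$ indicator vectors of stable sets that are independent in $M$.
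\end{thmalpha}

For partition matroids, this makes the theorem of Aharoni, Berger, and Ziv constructive with no loss in the hypothesis or in the conclusion.

\begin{thmalpha}\label{thm:fractional}
Let $G$ be a graph with $n$ vertices and maximum degree at most $\Delta$, partitioned into parts $V_1,\ldots,V_m$ of size at least $2\Delta$.
\begin{enumerate}
\item A deterministic algorithm, running in time polynomial in $n$, computes a probability distribution on at most $n+1$ independent transversals that covers each $v\in V_i$ with probability exactly $1/|V_i|$.
\item Given $c\in\bbQ^V$, a deterministic algorithm finds an independent transversal $T$ with $c(T)\geq\sum_ic(V_i)/|V_i|$, using $O(n^3)$ arithmetic operations on numbers of polynomial length.
\end{enumerate}
In particular, fractional strong colourings can be constructed in polynomial time for every $b\geq2\Delta$.
\end{thmalpha}

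Neither running time depends on $\Delta$.
As a consequence, strong colourings can be found in polynomial time for $b\geq3\Delta$ (Corollary~\ref{cor:strong}), whereas the algorithm of~\cite{GHH} needs $b\geq(3+\varepsilon)\Delta$.
The size $2\Delta$ is also the exact computational threshold: for parts of size $2\Delta-1$, deciding whether an independent transversal exists is NP-complete for each $\Delta\geq2$ (Proposition~\ref{prop:hard}).

Our second application allows conflicts to be weighted and directed.
Let $A=(a_{uv})$ be a non-negative rational matrix indexed by $V$, with zero diagonal.
A set $R\subseteq V$ is \emph{$A$-degenerate} if every non-empty $U\subseteq R$ contains an element $u$ with $\sum_{v\in U}a_{uv}<1$.

\begin{thmalpha}\label{thm:degenerate}
Let $M$ be a matroid on an $n$-element set $V$.
Let $x\in P(M)$ and $\alpha\in[0,1)$ be rational, and suppose that
\[
\sum_{v\in V}a_{uv}x_v\leq\alpha\quad\text{for all $u$},
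\qquad
\sum_{u\in V}x_ua_{uv}\leq1-\alpha\quad\text{for all $v$}.
\]
Then $x$ can be written, in deterministic polynomial time, as a convex combination of at most $n+1$ indicator vectors of $A$-degenerate sets that are independent in $M$.
\end{thmalpha}

\subsection*{Strategy of proof}
Consider parts of size $2\Delta$.
We maintain a vector $y\geq0$ of mass one on each part, together with a maximal stable subset $R$ of its support.
On each remaining vertex $u$ of the support, we impose an inequality such as
\[
\Delta y_u+y(N(u))\leq1.
\]
The uniform vector satisfies all of these.
If $v\in R$, each neighbour of $v$ has mass at most $(1-y_v)/\Delta$, so $y(N[v])\leq1$.
Since $R$ is maximal, it follows that $m\leq|R|$.
The vertices of $R$ carry no inequality, so there are at least as many variables as constraints, and an analysis of the equality case shows that every non-integral extreme point has a zero coordinate.
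We delete the corresponding vertex and extend $R$ again.
Extending $R$ only removes constraints, so $y$ stays feasible and no weight is lost.

Dropping constraints after counting those that are tight is the method of iterated relaxation.
It goes back to Beck and Fiala~\cite{BF} and was developed by Singh and Lau~\cite{SL}; for its use with matroids, see~\cite{KLS,LOSZ}.
In those papers, the dropped constraints end up violated by a bounded amount.
Our inequalities are only auxiliary, and the actual conflicts are avoided exactly.
Similar inequalities appear in the vector domination bound of Aharoni, Berger, and Meshulam~\cite{ABM} on the homological connectivity of independence complexes.
We pass from weighted rounding to a convex decomposition by the argument of Carr and Vempala~\cite{CV}.

\subsection*{Structure}
Section~\ref{sec:prelim} collects facts about matroid polytopes and linear programming.
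In Section~\ref{sec:rounding}, we define guard systems and prove Theorem~\ref{thm:main}.
Section~\ref{sec:stable} contains the proofs of Theorems~\ref{thm:stable} and~\ref{thm:fractional}, and Section~\ref{sec:degenerate} that of Theorem~\ref{thm:degenerate}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $V$ is a set with $n$ elements, $\Delta$ is a positive integer, and parts are non-empty.
The indicator vector of $U\subseteq V$ is $\one_U$, and $e_v=\one_{\{v\}}$.
The \emph{support} of $x\in\bbR^V$ is $\supp(x)=\{v\mid x_v\neq0\}$.

\begin{defn}
A \emph{complex} on $V$ is a family $\calK$ of subsets of $V$ that contains $\emptyset$ and is closed under taking subsets.
Its members are called \emph{faces}.
A face $R\subseteq S$ is \emph{maximal in $S$} if $R\cup\{u\}\notin\calK$ for every $u\in S\setminus R$.
\end{defn}

In algorithmic statements, complexes and matroids are given by oracles that test whether a set is a face or is independent, and numbers are given in binary.

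\subsection{Matroid polytopes}

\begin{defn}
Let $M$ be a matroid on $V$ with rank function $\rk$.
Its \emph{matroid polytope} is
\[
P(M)=\{x\in\bbR_{\geq0}^V\mid x(U)\leq\rk(U)\text{ for all }U\subseteq V\}.
\]
A set $U$ is \emph{tight} for $x\in P(M)$ if $x(U)=\rk(U)$.
\end{defn}

The \emph{partition matroid} of $V_1,\ldots,V_m$ has as its independent sets those sets that meet each part at most once.
Its polytope is given by $x\geq0$ and $x(V_i)\leq1$ for all $i$.
The next lemma is the standard uncrossing argument.

\begin{lem}\label{lem:tight}
Let $y\in P(M)$ have support $S$, and let $W\subseteq\bbR^S$ be the span of the indicator vectors of the tight subsets of $S$.
Then
\begin{enumerate}
\item $\dim W\leq y(S)$;
\item $\one_S\in W$ if $\dim W=y(S)$;
\item $e_v\in W$ if $y_v=1$.
\end{enumerate}
\end{lem}
\begin{proof}
If $U$ and $U'$ are tight, submodularity gives
\begin{align*}
y(U)+y(U')&=y(U\cup U')+y(U\cap U')\\
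&\leq\rk(U\cup U')+\rk(U\cap U')\leq\rk(U)+\rk(U')=y(U)+y(U').
\end{align*}
Hence, $U\cup U'$ and $U\cap U'$ are tight.
Choose a maximal chain $\emptyset=U_0\subsetneq\cdots\subsetneq U_\ell$ of tight subsets of $S$, and let $U\subseteq S$ be tight.
Maximality gives $U\cup U_\ell=U_\ell$, and each tight set $(U\cap U_j)\cup U_{j-1}$ equals $U_{j-1}$ or $U_j$.
Thus, $U$ is a union of some of the sets $U_j\setminus U_{j-1}$, and $\dim W=\ell$.

Since $y$ is positive on $S$, the integers $y(U_j)=\rk(U_j)$ increase strictly.
Therefore, $\ell\leq y(U_\ell)\leq y(S)$, and $\ell=y(S)$ forces $U_\ell=S$.
This proves (i) and (ii).
For (iii), note that $1=y_v\leq\rk(\{v\})\leq1$.
\end{proof}

\subsection{Linear programming}

A \emph{separation oracle} for a polyhedron takes a rational point and either confirms that it belongs to the polyhedron or returns a defining inequality that it violates.
For $P(M)$, such an oracle can be implemented in polynomial time~\cite{Cun}.

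\begin{thm}[{\cite[Sections~6.4 and~6.5]{GLS}}]\label{thm:GLS}
Let $C\subseteq\bbR^n$ be a polyhedron that is defined by inequalities of encoding length at most $\varphi$ and has a separation oracle.
The following tasks can be performed deterministically in oracle time polynomial in $n$, $\varphi$, and the length of any further input.
\begin{enumerate}
\item If $C$ is a non-empty polytope, find an extreme point that maximizes a given rational linear function.
\item If $C$ is empty, find polynomially many defining inequalities that have no common solution.
\end{enumerate}
\end{thm}

\section{Rounding in guarded complexes}\label{sec:rounding}

In this section, we fix a matroid $M$ and a complex $\calK$ on $V$.

\subsection{Guard systems and extreme points}

\begin{defn}[Guard system]\label{def:guard}
Let $(g_u)_{u\in V}$ be a family of vectors in $\bbQ^V$.
For $R\subseteq S\subse V$, put
\[
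Q(S,R)=\{y\in[0,1]^V\mid\supp(y)\subseteq S,\ g_u\cdot y\leq1\text{ for all }u\in S\setminus R\}.
\]
We call $g_u\cdot y\leq1$ the \emph{guard inequality} of $u$.
The family is a \emph{guard system} for $\calK$ if, for every $S\subseteq V$ and every face $R$ that is maximal in $S$, one has
\begin{equation}\label{eq:guard}
y(S)\leq|R|\qquad\text{for all }y\in Q(S,R).
\end{equation}
A vector $x$ is \emph{admissible} if $g_u\cdot x\leq1$ for every $u\in\supp(x)$.
\end{defn}

We now fix a guard system, regard it as part of the input, and set
\[
P(S,R)=P(M)\cap Q(S,R).
\]

\begin{rem}\label{rem:monotone}
A point $y\in P(S,R)$ remains feasible under two operations.
First, $y\in P(S,R')$ whenever $R\subseteq R'\subseteq S$.
Second, $y\in P(S',R\cap S')$ for $S'=\supp(y)$.
In both cases, the set of guard inequalities in force can only shrink.
\end{rem}

\begin{prop}\label{prop:extreme}
Let $R$ be a face that is maximal in $S$, and let $y$ be an extreme point of $P(S,R)$ with $\supp(y)=S$.
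Then $S=R$ and $y=\one_R$.
\end{prop}
\begin{proof}
We restrict all vectors to $\bbR^S$.
Put $L=S\setminus R$, and let $W$ be as in Lemma~\ref{lem:tight}.
In $\bbR^S$, the polytope $P(S,R)$ is defined by non-negativity, by the rank inequalities of the subsets of $S$, and by the guard inequalities of the elements of $L$.
No non-negativity constraint is tight at $y$.
The normals of the constraints that are tight at an extreme point span the ambient space, so
\[
\bbR^S=W+\operatorname{span}\{g_u\mid u\in L\}.
\]
Using Lemma~\ref{lem:tight}(i) and~\eqref{eq:guard}, we obtain
\[
|S|\leq\dim W+|L|\leq y(S)+|L|\leq|R|+|L|=|S|.
\]
All three inequalities are therefore equalities.
The first equality says that the family $(g_u)_{u\in L}$ is linearly independent modulo $W$.
The second gives $\one_S\in W$ by Lemma~\ref{lem:tight}(ii).
The third, together with~\eqref{eq:guard}, says that $y$ maximizes the total mass over $Q(S,R)$.

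We apply linear programming duality to this last maximum.
By complementary slackness, $\one_S$ is a non-negative combination of the normals of the constraints of $Q(S,R)$ that are tight at $y$.
Hence, there are coefficients $\lambda_u,\mu_v\geq0$ with
\begin{equation}\label{eq:dual}
\one_S=\sum_{u\in L}\lambda_ug_u+\sum_{v\in S,\ y_v=1}\mu_ve_v.
\end{equation}
The left-hand side lies in $W$, and so does the last sum by Lemma~\ref{lem:tight}(iii).
Linear independence modulo $W$ now forces $\lambda_u=0$ for all $u\in L$.
Comparing coordinates in~\eqref{eq:dual}, we find that $y_v=1$ for every $v\in S$.
Consequently, $|S|=y(S)=|R|$, so $S=R$ and $y=\one_R$.
\end{proof}

\subsection{The rounding procedure}

\begin{defn}[Rounding procedure]\label{def:procedure}
Let $x\in P(M)$ be rational and admissible, and let $c\in\bbQ^V$.
Start with $y=x$, $S=\supp(x)$, and $R=\emptyset$, and repeat the following round.
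\begin{enumerate}[label=\textup{(\arabic*)}]
\item Extend $R$ greedily to a face that is maximal in $S$.
\item Replace $y$ by an extreme point $y'$ of $P(S,R)$ with $c\cdot y'\geq c\cdot y$.
\item If $\supp(y)=S$, return $R$.
Otherwise, replace $S$ by $\supp(y)$ and $R$ by $R\cap\supp(y)$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:weighted}
The rounding procedure stops after at most $n+1$ rounds and can be carried out in deterministic polynomial time.
It returns a face $R$ of $\calK$ that is independent in $M$ and satisfies $c(R)\geq c\cdot x$.
\end{prop}
\begin{proof}
Admissibility gives $y\in P(S,R)$ at the start, and this is preserved by Remark~\ref{rem:monotone}.
The set $R$ is always a face, and $c\cdot y$ never decreases.
Every round except the last makes $S$ smaller.
In the last round, Proposition~\ref{prop:extreme} gives $y=\one_R$.
Thus, $c(R)\geq c\cdot x$, and $\one_R\in P(M)$ implies $|R|\leq\rk(R)$.

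Step~(1) takes at most $n$ oracle calls.
For Step~(2), apply Theorem~\ref{thm:GLS}(i) to $P(S,R)$ and $c$.
The inequalities defining $P(S,R)$ do not involve the earlier values of $y$, so their encoding lengths remain polynomial in the length of the input.
\end{proof}

\begin{thm}\label{thm:main}
Let $M$ be a matroid on an $n$-element set $V$, and let $\calK$ be a complex on $V$ with a guard system.
Every admissible rational point of the matroid polytope $P(M)$ is a convex combination of at most $n+1$ indicator vectors of faces of $\calK$ that are independent in $M$.
Such a combination can be computed in deterministic polynomial time.
\end{thm}
\begin{proof}
Let $x$ be the given point, and let $\calI$ be the family of faces of $\calK$ that are independent in $M$.
If $x$ is integral, Proposition~\ref{prop:weighted} with $c=2x-\one_V$ must return $\supp(x)$, and we are done.
We may thus assume that $x\neq\one_I$ for every $I\in\calI$.

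Following~\cite{CV}, consider the polyhedron
\[
C=\{c\in\bbR^V\mid c\cdot(x-\one_I)\geq1\text{ for all }I\in\calI\}.
\]
For every rational $c$, Proposition~\ref{prop:weighted} finds an $I\in\calI$ with $c\cdot(x-\one_I)\leq0$.
Hence, the rational polyhedron $C$ is empty, and the rounding procedure is a separation oracle for it.
By Theorem~\ref{thm:GLS}(ii), we can find polynomially many sets $I_1,\ldots,I_t\in\calI$ whose inequalities have no common solution.
By Farkas' lemma, the system
\[
\sum_{j=1}^t\lambda_j(x-\one_{I_j})=0,\qquad\sum_{j=1}^t\lambda_j=1,\qquad\lambda\geq0
\]
is feasible.
It has $n+1$ equations, so an extreme point of its solution set has at most $n+1$ non-zero coordinates.
We compute one using Theorem~\ref{thm:GLS}(i).
\end{proof}

\begin{rem}\label{rem:bases}
If $x(V)=\rk(V)$, every set that occurs with a positive coefficient is a base of $M$.
Indeed, these sets have at most $\rk(V)$ elements, and their average size is $\rk(V)$.
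\end{rem}

\section{Application to stable sets and strong colourings}\label{sec:stable}

Let $G$ be a graph on $V$.
We write $N(v)$ for the set of neighbours of $v$, so that $N[v]=N(v)\cup\{v\}$.

\subsection{A guard system for stable sets}

\begin{prop}\label{prop:stable}
Let $x\in\bbQ_{>0}^V$ satisfy~\eqref{eq:edge}.
Then the vectors
\[
g_u=\one_{N[u]}+\frac{1-x(N[u])}{x_u}\,e_u
\]
form a guard system for the complex of stable sets of $G$, and $x$ is admissible.
\end{prop}
\begin{proof}
One has $g_u\cdot x=1$ for every $u$, so $x$ is admissible.

Let $R$ be a stable set that is maximal in $S$, and let $y\in Q(S,R)$.
We claim that $y(N[v])\leq1$ for every $v\in R$.
If $y$ vanishes on $N(v)$, this follows from $y_v\leq1$.
Otherwise, choose $u\in N(v)$ for which the ratio $\rho=y_u/x_u$ is largest.
Then $y_u>0$, so $u\in S$, and $u\notin R$ because $R$ is stable.
Thus, $g_u\cdot y\leq1$.

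Put $D=N(v)\setminus N[u]$.
Since $v\in N[u]$, the set $N[u]\cup N[v]$ is the disjoint union of $N[u]$ and $D$.
The choice of $u$ and~\eqref{eq:edge} give
\[
y(D)\leq\rho\,x(D)\leq\rho\bigl(1-x(N[u])\bigr).
\]
Therefore,
\[
y(N[v])\leq y(N[u])+y(D)\leq y(N[u])+\frac{y_u}{x_u}\bigl(1-x(N[u])\bigr)=g_u\cdot y\leq1,
\]
which proves the claim.
By maximality of $R$, the sets $N[v]$ with $v\in R$ cover $S$.
Summing over $v\in R$ yields $y(S)\leq|R|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Restrict $G$ and $M$ to $\supp(x)$.
This preserves~\eqref{eq:edge}, so Proposition~\ref{prop:stable} and Theorem~\ref{thm:main} apply.
\end{proof}

\subsection{Partition matroids}

For a partition matroid, the whole rounding procedure needs at most $2n$ pivots.

\begin{lem}\label{lem:pivots}
Let $M$ be the partition matroid of $V_1,\ldots,V_m$, and let $x\in\bbQ_{>0}^V$ satisfy~\eqref{eq:edge} and $x(V_i)=1$ for all $i$.
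Given $c\in\bbQ^V$, one can find an independent transversal $T$ with $c(T)\geq c\cdot x$ using $O(n^3)$ arithmetic operations on numbers of polynomial length.
\end{lem}
\begin{proof}
We run the rounding procedure with the guard system of Proposition~\ref{prop:stable}, keeping $y$ in the face $F(S,R)$ of $P(S,R)$ on which every part has mass one.
This face is defined by the constraints
\begin{gather*}
y(V_i)=1\quad(1\leq i\leq m),\qquad g_u\cdot y\leq1\quad(u\in S\setminus R),\\
y_v\geq0\quad(v\in S),\qquad y_v=0\quad(v\notin S).
\end{gather*}
Its extreme points are extreme points of $P(S,R)$, and the set returned at the end meets every part.
It remains to implement Step~(2).

We maintain a system $By=\beta$ of $n$ linearly independent equations that hold at the current point, together with $B^{-1}$.
Each equation is marked as \emph{valid} or \emph{stale}, and every valid equation is a constraint of $F(S,R)$ holding with equality.
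We start with the equations $y_v=x_v$, all marked stale.
When a vertex $u$ leaves $S\setminus R$, its guard equation is marked stale if it is present.
A vertex never returns to $S\setminus R$, so at most $2n$ equations are marked stale during the entire procedure.

Suppose that the $j$th equation is stale.
Let $d=\pm B^{-1}e_j$, with the sign chosen so that $c\cdot d\geq0$.
Since $F(S,R)$ is compact and $d\neq0$, there is a largest $t\geq0$ with $y+td\in F(S,R)$.
Counting each equality constraint as two inequalities, we find a constraint $h\cdot y\leq\gamma$ of $F(S,R)$ that is tight at $y+td$ and satisfies $h\cdot d>0$.
Move to $y+td$, and replace the $j$th equation by the valid equation $h\cdot y=\gamma$.
The other $n-1$ rows of $B$ are orthogonal to $d$, whereas $h$ is not.
Thus, the new system is linearly independent and holds at the new point.

Each such pivot removes one stale equation and does not decrease $c\cdot y$.
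When no stale equation remains, $y$ is an extreme point of $F(S,R)$ and Step~(2) is complete.
Hence, there are at most $2n$ pivots in total.
Finding $t$ and $h$ takes $O(n^2)$ operations, as does the rank-one update of $B^{-1}$.
Steps~(1) and~(3) take $O(n^2)$ operations in each of at most $n+1$ rounds.
Finally, every equation comes from a fixed list determined by the input, so Cramer's rule bounds the lengths of the entries of $B^{-1}$ and $y$ by a polynomial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fractional}]
Put $x_v=1/|V_i|$ for $v\in V_i$.
If $uv$ is an edge, the set $N[u]\cup N[v]=N(u)\cup N(v)$ has at most $2\Delta$ elements, each of mass at most $1/(2\Delta)$.
Thus, \eqref{eq:edge} holds.
Statement~(i) follows from Theorem~\ref{thm:stable} and Remark~\ref{rem:bases}, and (ii) follows from Lemma~\ref{lem:pivots}.
\end{proof}

The next corollary combines Theorem~\ref{thm:fractional} with the recolouring argument of~\cite{ABZ}.

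\begin{cor}\label{cor:strong}
If $G$ has maximum degree at most $\Delta$ and all parts have size $b\geq3\Delta$, then a strong colouring can be found in deterministic polynomial time.
\end{cor}
\begin{proof}
We maintain a proper partial colouring with $b$ colours in which no colour is repeated within a part.
Suppose that $v_1\in V_1$ is uncoloured, and let $\kappa$ be a colour missing from $V_1$.
If $V_i$ contains a vertex $w_i$ of colour $\kappa$, let $U_i$ consist of the vertices of $V_i$ that are uncoloured or whose colour does not occur on $N(w_i)$.
Otherwise, let $U_i=V_i$.
Then $|U_i|\geq b-\Delta\geq2\Delta$.
Theorem~\ref{thm:fractional}(ii), applied with $c=e_{v_1}$, gives an independent transversal $\{v_1,\ldots,v_m\}$ of $U_1,\ldots,U_m$ containing $v_1$.

Give every $v_i$ the colour $\kappa$.
If $w_i$ exists and differs from $v_i$, give it the former colour of $v_i$, or uncolour it if $v_i$ had none.
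The new class of $\kappa$ is stable.
The other classes remain stable, because the $w_i$ are pairwise non-adjacent and each receives a colour that was absent from its neighbourhood.
No part has fewer coloured vertices than before, and $V_1$ has one more.
After at most $n$ repetitions, all vertices are coloured.
\end{proof}

To prove hardness below the threshold, we use the forcing idea that Kratochv\'il, Savick\'y, and Tuza~\cite{KST} introduced for satisfiability.

\begin{prop}\label{prop:hard}
Fix $\Delta\geq2$.
It is NP-complete to decide whether a graph of maximum degree at most $\Delta$ with parts of size $2\Delta-1$ has an independent transversal.
\end{prop}
\begin{proof}
Membership in NP is clear.
By~\cite{ST}, some graph $H$ with these parameters has no independent transversal.
Choose $H$ with as few edges as possible, and let $pq$ be one of its edges.
Then $H'=H-pq$ has an independent transversal, every independent transversal of $H'$ contains $p$, and $p$ has degree at most $\Delta-1$ in $H'$.

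Satisfiability is NP-complete for formulas with clauses of size at most three in which each variable occurs at most three times~\cite{Tov}.
After eliminating pure literals, each literal occurs at most twice.
Form a graph with one part for each clause and one vertex for each occurrence of a literal, and join complementary occurrences.
It has maximum degree at most two, and it has an independent transversal exactly when the formula is satisfiable.

Enlarge each part to size $2\Delta-1$ with new vertices, and join each new vertex to the vertex $p$ of its own copy of $H'$.
No independent transversal can use a new vertex, so the answer is unchanged.
\end{proof}

\subsection{Further consequences}

\begin{cor}\label{cor:further}
Each of the following can be found in deterministic polynomial time.
\begin{enumerate}
\item A stable base of $M$ of weight at least $\frac{1}{2\Delta}\sum_jc(B_j)$, given disjoint bases $B_1,\ldots,B_{2\Delta}$ of $M$, a graph $G$ of maximum degree at most $\Delta$, and $c\in\bbQ^V$.
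\item A fractional strong colouring, if all parts have size $b$ and $|N(u)\cup N(v)|\leq b$ for every edge $uv$.
\item A distribution on independent transversals that is uniform on each part, if $G$ is bipartite, each part lies in one side, and $D_1/k_2+D_2/k_1\leq1$.
Here, on side $j$, the degrees are at most $D_j$ and the parts have size at least $k_j$.
\end{enumerate}
\end{cor}
\begin{proof}
For (i), take $x=\frac{1}{2\Delta}\sum_j\one_{B_j}$.
For (ii) and (iii), take $x_v=1/|V_i|$ for $v\in V_i$.
In each case, the hypothesis gives $x(N(u)\cup N(v))\leq1$ for every edge $uv$.
Apply Theorem~\ref{thm:stable} and Remark~\ref{rem:bases}, and in (i) return the heaviest base that occurs.
\end{proof}

The existence of an unweighted stable base in (i) follows from the topological results of Aharoni and Berger~\cite{AB}.
The condition in (iii) is due to Cambie, Haxell, Kang, and Wdowinski~\cite{CHKW}, who proved that it guarantees an independent transversal and is sharp.

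\begin{rem}
Theorem~\ref{thm:stable} requires a single vector $x$ for the whole graph.
It therefore does not recover the domination criterion treated in~\cite{GH} or the lopsided criterion of King~\cite{King}.
\end{rem}

\section{Application to degenerate transversals}\label{sec:degenerate}

Let $A=(a_{uv})$ be a non-negative rational matrix indexed by $V$, with zero diagonal.
The $A$-degenerate sets form a complex.
To test whether a set is a face, repeatedly delete an element $u$ for which the sum of $a_{uv}$ over the remaining elements $v$ is less than one.
The set is $A$-degenerate exactly when this process exhausts it.

\begin{prop}\label{prop:degenerate}
Let $x\in\bbQ_{>0}^V$ and $\alpha\in[0,1)\cap\bbQ$ satisfy the inequalities of Theorem~\ref{thm:degenerate}.
Then the vectors
\[
g_u=\frac{1-\alpha}{x_u}\,e_u+\sum_{v\in V}a_{uv}e_v
\]
form a guard system for the complex of $A$-degenerate sets, and $x$ is admissible.
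\end{prop}
\begin{proof}
Admissibility follows from $g_u\cdot x\leq(1-\alpha)+\alpha$.

Let $R$ be a face that is maximal in $S$, let $y\in Q(S,R)$, and let $u\in S\setminus R$.
We have $\sum_{v\in R}a_{uv}\geq1$, since otherwise $R\cup\{u\}$ would be $A$-degenerate.
The guard inequality of $u$ therefore gives
\[
y_u\leq\frac{x_u}{1-\alpha}\Bigl(1-\sum_{v\in R}a_{uv}y_v\Bigr)\leq\frac{x_u}{1-\alpha}\sum_{v\in R}a_{uv}(1-y_v).
\]
Summing over $u\in S\setminus R$, and using $y_v\leq1$ and $\sum_ux_ua_{uv}\leq1-\alpha$, we obtain
\[
y(S\setminus R)\leq\sum_{v\in R}(1-y_v)=|R|-y(R).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degenerate}]
Restrict $A$ and $M$ to $\supp(x)$, and apply Proposition~\ref{prop:degenerate} and Theorem~\ref{thm:main}.
\end{proof}

Recall that a graph is \emph{$k$-degenerate} if each of its non-empty subgraphs has a vertex of degree at most $k$.

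\begin{cor}
In each of the following cases, one can compute in deterministic polynomial time a distribution on transversals of the stated kind that is uniform on each part.
\begin{enumerate}
\item Transversals inducing a $k$-degenerate graph, in a graph of maximum degree at most $\Delta$ with parts of size at least $2\Delta/(k+1)$.
\item Transversals inducing an acyclic digraph, in a loopless digraph of maximum out-degree $\Delta^+\geq1$ and maximum in-degree $\Delta^-$ with parts of size at least $\Delta^++\Delta^-$.
\end{enumerate}
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:degenerate} and Remark~\ref{rem:bases} to the partition matroid, with $x_v=1/|V_i|$ for $v\in V_i$.
For (i), let $A$ be the adjacency matrix divided by $k+1$, and let $\alpha=1/2$.
For (ii), let $A$ be the adjacency matrix of the digraph, and let $\alpha=\Delta^+/(\Delta^++\Delta^-)$.
\end{proof}

\end{document}
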